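\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Lifetime of persistent currents in the planar $2d$ $XY$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper and lower bounds on the lifetime of twisted states of the two-dimensional $XY$ model under Metropolis dynamics, at fixed temperature and large size. At low temperature, a flow carrying a fixed number of flux quanta around a torus of side $L$ survives for a time $L^{2\pi\beta+O(1)}$, where the error in the exponent is bounded independently of $\beta$. The lower bound also applies to the relaxation time of Langevin dynamics, which therefore cannot be of the order of the volume. We further show that, at every temperature and from every initial configuration, the time-averaged current decays at least as fast as $t^{-1/(2\pi\beta+14)}\ln t$ until it reaches a floor set by the shorter side of the system.
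\end{abstract}

\maketitle

\section{Introduction}

A superfluid circulating in a ring is out of equilibrium, and thermal fluctuations must eventually stop it. How long this takes is one of the basic questions about superflow. The accepted mechanism is the activated nucleation of vortices~\cite{langer}. In a film the nucleus is a vortex-antivortex pair. The phenomenological theory~\cite{ahns} treats the pair as two particles diffusing in a medium of stiffness $\rho_s$, and gives a nucleation rate per unit area proportional to $v_s^{2\pi\beta\rho_s}$. For one flux quantum on an $L\times L$ torus this suggests a lifetime $L^{2\pi\beta\rho_s-2}$.

Batrouni~\cite{batrouni} examined the question in a microscopic model, by Metropolis simulation of the $XY$ model in twisted states. He observed flux quantization, long plateaus of the current and their termination by vortex pairs. He also measured lifetimes and fitted the mean velocity by an incomplete Gamma function with an adjustable time scale. His activation estimate, which contains the factor $L_y^{2\pi\beta\rho_s-1}$, did not reproduce the measured dependence on the width $L_y$.

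Rigorous lifetimes are known for the one-dimensional chain as $\beta\to\infty$~\cite{cosco,caputo}. Caputo, Ott and Shapira~\cite{caputo} anticipated topological bottlenecks in that limit in higher dimensions as well. At fixed temperature, they suggested that the Langevin relaxation time is at most of the order of the volume, whatever the boundary conditions. In two dimensions the low temperature phase has been understood in increasing detail~\cite{fs,gs,parkwu}, but these results concern equilibrium. We know of no earlier proof that twisted states are metastable at fixed temperature, or that they decay in polynomial time.

Here we prove both, with exponents which differ by a bounded amount. Since $\rho_s=1-O(1/\beta)$ in spin wave theory, the exponent agrees with the heuristic one to that accuracy. The difficulty is that at fixed temperature there is a finite density of vortex pairs of every size. They screen the pair responsible for the decay, and they make it necessary to say what the winding number means.

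Section {\bf II} describes the model. Section {\bf III} states the results and proves them, treating metastability first and dissipation second, and then compares them with simulations and experiments. Section {\bf IV} lists what remains open.

\section{Model}

Take a periodic square lattice with $N=L_xL_y$ sites, and put $L=L_x$ and $\lambda=L_y/L_x$. Bonds $e$ point in the positive $x$ or $y$ direction. For real functions on bonds we write $a\cdot b=\sum_ea_eb_e$ and $\|a\|^2=a\cdot a$. The energy and the Gibbs density are
\begin{equation}
H(\theta)=-\sum_e\cos\nabla_e\theta,\qquad \mu(\theta)=Z^{-1}e^{-\beta H(\theta)} .
\end{equation}
We also write $\mu(\cdot)$ for probabilities and expectations. With $\sigma_e=\sin\nabla_e\theta$, the momentum density $\rho_sv_s$ of Ref.~\cite{batrouni} is the mean of
\begin{equation}
J=\frac1N\sum_{e\parallel x}\sigma_e .
\end{equation}
The same quantity in units of the flux quantum is $Y=LJ/2\pi$.

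Each spin, at rate one, proposes a uniformly distributed new angle and accepts it with probability $\min(1,e^{-\beta\Delta H})$. Time is thus counted in sweeps. The semigroup $P_t$ is reversible with respect to $\mu$. Its Dirichlet form is ${\cal E}=\sum_i{\cal E}_i$, with
\begin{equation}
{\cal E}_i(f)=\frac12\int d\theta\int\frac{d\phi}{2\pi}\,\min\{\mu(\theta),\mu(\theta^{i,\phi})\}\,[f(\theta^{i,\phi})-f(\theta)]^2 ,
\end{equation}
where $\theta^{i,\phi}$ is $\theta$ with $\theta_i$ replaced by $\phi$.

Let $S$ be the twist $\theta_i\mapsto\theta_i+2\pi x_i/L_x$. The {\it twisted state} $\mu_n$ is the law of $S^n\theta$ when $\theta$ has law $\mu$. It is the thermal state set in motion with $n$ flux quanta. We write $\bar Y(t)$ for the mean of $Y$ at time $t$ when the dynamics starts from $\mu_n$.

We need three elementary inequalities. If $a\equiv\nabla\psi$ modulo $2\pi$, Taylor's formula gives
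\begin{equation}
|H(\theta+\psi)-H(\theta)-\sigma\cdot a|\le\tfrac12\|a\|^2 .
\label{taylor}
\end{equation}
With $A=2\pi^2\beta\lambda$, the density $h_k=\mu_k/\mu$ satisfies
\begin{equation}
h_k\ge e^{A(2kY-k^2)},\qquad \mu(h_k^2)\le e^{2Ak^2}.
\label{density}
\end{equation}
The first bound follows from Eq.~(\ref{taylor}). For the second, put $v=2\pi k/L$. Then $Z\mu(h_k^2)$ is a partition function in which $\cos x$ is replaced on horizontal bonds by $2\cos(x-v)-\cos x=R\cos(x-\alpha)$, with $1\le R\le1+v^2$. The bond weights at $\alpha=0$ have positive Fourier coefficients, so setting $\alpha=0$ can only increase the partition function. Setting $R=1$ then changes it by a factor at most $e^{\beta Nv^2}=e^{2Ak^2}$.

In particular $\mu(e^{\pm2AY})\le e^A$, so at fixed $\lambda$ the moments of $Y$ under $\mu$ are bounded in $L$.

Below, $C$ and $c$ are positive absolute constants which may change from line to line. The constant $C_\beta$ may depend on $\beta$, and $C'$ may depend on $\beta$, $n$ and the range of $\lambda$. The symbol $o(1)$ refers to $L\to\infty$ with all other parameters fixed.

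\section{Non-equilibrium behaviour}

{\bf Theorem 1.} {\it There are absolute constants $\beta_0$ and $C$ with the following property. Fix $\beta\ge\beta_0$ and an integer $n\ne0$. Let $L\to\infty$ with $\lambda$ in a compact subset of $[1/\beta,\infty)$, and start from $\mu_n$.

(a) With probability tending to one, the winding number defined below exists and is constant up to time $L^{2\pi\beta-C}$. Moreover,
\begin{equation}
\limsup_{L\to\infty}\ \sup_{t\le L^{2\pi\beta-C}}\left|\bar Y(t)/n-1\right|\le C\beta^{-1/2}.
\label{plateau}
\end{equation}

(b) Both $|\bar Y(t)|$ and the total variation distance from equilibrium are at most $C'(L^{2\pi\beta+9}/t)^{1/2}$. This part holds for all $\beta>0$.}

The half-life $\tau=\inf\{t:\bar Y(t)/n\le1/2\}$ therefore satisfies, for large $L$,
\begin{equation}
L^{2\pi\beta-C}\le\tau\le C'L^{2\pi\beta+9}.
\label{main}
\end{equation}

{\bf Corollary.} {\it For $\beta$ and $\lambda$ as in Theorem 1 and large $L$, the inverse spectral gap is at least $L^{2\pi\beta-C}$, both for Metropolis and for Langevin dynamics.}

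The volume-order bound suggested in Ref.~\cite{caputo} thus fails for the $2d$ $XY$ model with periodic boundary conditions. Our last result places no restriction on velocity, shape or temperature.

{\bf Theorem 2.} {\it For every $\beta>0$, every $L_x,L_y$ and every initial configuration,
\begin{equation}
\frac1t\int_0^t\mathbb E|J(\theta(s))|\,ds\le C_\beta\frac{\ln\ell}{\ell},
\qquad \ell=\min\{L_x,\,L_y,\,t^{1/(2\pi\beta+14)}\},
\label{decay}
\end{equation}
provided $\ell\ge2$.}

\subsection{Winding number at finite temperature}

In this subsection and the next two, $\beta$ is large. Introduce the scales
\begin{equation}
\ell_0=1,\qquad \ell_{k+1}=M_k\ell_k,\qquad M_k=2^k\beta ,
\end{equation}
and let $K$ be the largest integer with $\ell_{K+1}\le\min(L_x,L_y)$. Then $K=O(\sqrt{\ln L})$ and $\ell_K=L^{1-o(1)}$.

We identify plaquettes with their centres. A {\it disc of level $k$} is a closed Euclidean disc of radius $2\ell_k$ centred on a plaquette. It {\it covers} a bond if it contains both adjacent plaquettes. A family of discs of levels $0,\dots,K$ is {\it sparse} if, for each $k$, the centres of its level $k$ discs are more than $\ell_{k+1}/2$ apart. Such hierarchies are familiar from error correction~\cite{sparse}.

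We say that $\theta$ has winding number $W(\theta)=w\in\mathbb Z$ if there are two sparse families and a bond field $\eta$ such that:
\begin{itemize}
\item $\eta$ has zero curl on every plaquette and circulation $2\pi w$ along the rows;
\item on every uncovered bond, $\eta$ equals the representative of $\nabla\theta$ in $(-\pi,\pi]$.
\end{itemize}
Some configurations have no winding number. Let $\Omega_w$ be the set of those with winding number $w$.

{\bf Lemma 1.} {\it If $\theta\in\Omega_w$ and $\theta'\in\Omega_{w'}$ differ on at most one site, then $w=w'$.}

{\it Proof.} The field $\eta-\eta'$ has zero curl. It is supported on the bonds covered by five sparse families, the fifth being one level $0$ disc at the modified site.

We claim that every connected component of the union of the discs of levels $\le k$ has diameter at most $30\ell_k$. By induction, the components formed by lower levels have diameter at most $30\ell_{k-1}\le\ell_k$. Two level $k$ discs which meet, or which meet the same lower component, therefore have centres within $5\ell_k$. Six discs linked in this way would have centres within $25\ell_k<\ell_{k+1}/2$ of each other. Two of them would belong to the same family, which is impossible. A component thus contains at most five level $k$ discs and has diameter at most $26\ell_k$.

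All covered bonds of a given plaquette belong to one component. The restriction of $\eta-\eta'$ to each component therefore has zero curl, and hence the same circulation along every row. This circulation is zero because some row avoids the component. $\square$

In particular $W$ is unique. Call $\theta$ {\it regular} if $W(\theta)$ exists and $W(S^k\theta+\xi)=W(\theta)+k$ whenever $|k|\le L/8$ and $\max_i|\xi_i|\le\pi/8$.

{\bf Proposition.} {\it Under the assumptions of Theorem 1, for large $L$ and with $\zeta=C/\beta$,
\begin{equation}
\mu(\theta\text{ is not regular})\le L^{-2\pi\beta+C},\qquad
\mu(\Omega_w)\le e^{-A(1-\zeta)w^2}+o(1).
\label{prop}
\end{equation}}

\subsection{Binding of vortices}

We prove the Proposition by testing clusters of vortices for neutrality, scale by scale. Organizing charges into neutral clusters while preserving positivity is the strategy of Fr\"ohlich and Spencer~\cite{fs}, and collecting energy from growing annuli recalls the vortex ball construction~\cite{balls}. Our device for preserving positivity is to let each test give occasional false alarms.

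A random set $X$ is called {\it $p$-rare} if $\mathbb P(V\subset X)\le p^{|V|}$ for every set $V$.

\subsubsection{Gaussian representation}

We use the Hartman--Watson decomposition~\cite{hw}, which was applied to the $XY$ model in Ref.~\cite{ahps}:
\begin{equation}
\frac{e^{\beta\cos x}}{2\pi I_0(\beta)}=\int\omega(du)\sum_{m\in\mathbb Z}\frac{e^{-(x+2\pi m)^2/2u}}{\sqrt{2\pi u}} .
\label{hw}
\end{equation}
To obtain it, run a planar Brownian motion $B$ from the point $1$ for a time $1/\beta$, and condition it to end on the unit circle. The final angle $x\in(-\pi,\pi]$ has the density on the left. Given the radial path, the accumulated angle is Gaussian with variance $u=\int_0^{1/\beta}|B_s|^{-2}ds$, and $\omega$ is the law of $u$.

With $\tilde u=\min(u,4/\beta)$ we have
\begin{equation}
\omega(u>4/\beta)\le e^{-c\beta},\qquad \omega(\tilde u)\le\beta^{-1}(1+C/\beta).
\label{omega}
\end{equation}
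Indeed, given $x$, the component of $B_{s/\beta}$ along $e^{ix/2}$ is $1+y_s$, where $y_s=\cos(x/2)-1+\beta^{-1/2}b_s$ and $b$ is a standard Brownian bridge on $[0,1]$. Let $y_*=\max|y_s|$. If $y_*\le1/2$, then $\beta u\le\int_0^1(1+y_s)^{-2}ds\le4$. Whatever the value of $y_*$, it follows that $\beta\tilde u\le1-2\int_0^1y_s\,ds+16y_*^2$. Since $x$ has Gaussian tails on the scale $\beta^{-1/2}$, we have $\mathbb P(y_*>1/2)\le e^{-c\beta}$, while $\mathbb Ey_s$ and $\mathbb Ey_*^2$ are $O(1/\beta)$. This gives Eq.~(\ref{omega}).

Insert Eq.~(\ref{hw}) on every bond and put $j=\nabla\theta+2\pi m$. The field $j$ ranges over the closed additive group $\Gamma$ of bond fields whose circulations all lie in $2\pi\mathbb Z$. Given $u$, its density with respect to Haar measure on $\Gamma$ is proportional to $\exp(-\sum_ej_e^2/2u_e)$. The vorticity is $q={\rm curl}\,j/2\pi$.

By Fourier expansion, the density of $u$ relative to $\prod_e\omega(du_e)$ is proportional to $\sum_k\exp(-\frac12\sum_eu_ek_e^2)$, where $k$ runs over divergence-free integer fields. This decreases in each $u_e$. The law of each $u_e$, given the others, is therefore stochastically smaller than $\omega$. Hence {\it $u$ is dominated by independent variables of law $\omega$}.

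Write $\|a\|_u^2=\sum_eu_ea_e^2$. Completing the square, and using the positivity of the Fourier coefficients once more, gives $\mathbb E(e^{a\cdot j}|u)\le e^{\|a\|_u^2/2}$. Choosing $a_e=\pm\pi/2u_e$ on a set $V$ of bonds, we find
\[
\mathbb P\bigl(|j_e|\ge\pi/2\text{ for all }e\in V\,\big|\,u\bigr)\le\prod_{e\in V}2e^{-\pi^2/8u_e}.
\]
Call a bond {\it soft} if $u_e>4/\beta$ and {\it large} if $|j_e|\ge\pi/2$. We conclude that the set of bonds which are soft or large is $e^{-c\beta}$-rare. With a smaller $c$, so is the set of plaquettes containing such a bond. To see this, colour the plaquettes with five colours so that those of one colour share no bond, and keep the most frequent colour in any given set.

\subsubsection{Tests with false alarms}

Fix $u$. A law for $j$ is {\it admissible}, with a set $D$ of {\it unspent} bonds, if it is carried by an open subgroup $\Gamma'\subset\Gamma$ and has density proportional to
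\begin{equation}
\varphi(j)\exp\Bigl(-\sum_{e\in D}j_e^2/2u_e\Bigr),
\end{equation}
where $\varphi$ is continuous, nonnegative and positive definite on $\Gamma'$. The initial law is admissible. We declare the soft bonds spent from the outset by putting their factors into $\varphi$.

{\bf Lemma 2.} {\it Consider an admissible law, a number $\kappa\ge1$, and fields $a_1,\dots,a_r$ with disjoint supports in $D$. Suppose that $\|a_i\|_u^2\le2\pi^2/\kappa$ and that $Q_i=a_i\cdot j/2\pi$ is an integer for all $j\in\Gamma'$. Put $\epsilon=\sum_{Q\ne0}e^{-\kappa Q^2}$, so that $\epsilon<\min(1,3e^{-\kappa})$. Let test $i$ ring with certainty if $Q_i\neq0$, and independently with probability $\epsilon$ if $Q_i=0$. Then:

(i) For any set $V$ of indices and any $k\in\mathbb Z^V$, $\mathbb P(Q_V=k)\le e^{-\kappa|k|^2}$.

(ii) The set of tests which ring is $2\epsilon$-rare.

(iii) Given which tests ring, the law is admissible. The new subgroup is defined by $Q_i=0$ for the silent tests. The newly spent bonds are the supports of the tests which ring.}

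{\it Proof.} By the Cauchy--Schwarz inequality, the quadratic form in the exponent of
\[
\chi_i(j)=\exp\Bigl(\kappa Q_i^2-\sum_{e\in{\rm supp}\,a_i}j_e^2/2u_e\Bigr)
\]
is nonpositive. Thus $\chi_i$ is positive definite. Multiply the density by $e^{\kappa|Q_V|^2-\delta\|j\|^2}$ with $\delta>0$. The result is integrable and is a product of positive definite functions, so its Fourier transform is nonnegative. Its integral over $\{Q_V=k\}$, as a function of $k$, then has a nonnegative Fourier series and is largest at $k=0$. Letting $\delta\to0$ gives $e^{\kappa|k|^2}\mathbb P(Q_V=k)\le\mathbb P(Q_V=0)$, which proves (i). Summing (i) against the ringing probabilities gives (ii).

For (iii), a silent test multiplies the density by a constant times $1_{Q_i=0}$. A ringing test replaces the Gaussian factors on its support by
\[
\chi_i(j)\,\bigl[\epsilon\,1_{Q_i=0}+e^{-\kappa Q_i^2}1_{Q_i\ne0}\bigr].
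\]
The bracket is positive definite, because its Fourier series $\epsilon+\sum_{Q\ne0}e^{-\kappa Q^2}\cos Q\alpha$ is nonnegative. Both factors can be absorbed into $\varphi$. $\square$

\subsubsection{Exploration of the scales}

We construct sets $X_k$ of plaquettes, $0\le k\le K$, and a sparse family of discs called {\it holes}. The level $k$ discs centred on $X_k$ are called {\it active}. At stage $k$ the holes have levels below $k$, and the following properties hold.
\begin{enumerate}
\item[(P1)] Given $u$ and the outcomes so far, the law of $j$ is admissible on a subgroup $\Gamma_k$.
\item[(P2)] Every spent bond is covered by a hole or by an active disc.
\item[(P3)] For every $j\in\Gamma_k$, the vorticity $q$ is a sum of integer functions: one of total charge zero supported in each hole, and a remainder supported in the active discs.
\end{enumerate}

{\it Stage $0$.} Go through the five colours in turn. In each round apply Lemma 2, with $Q=q$ and $\kappa=\pi^2\beta/8$, to the plaquettes of that colour whose four bonds are unspent. Let $X_0$ consist of the plaquettes which rang or contain a soft bond. Every plaquette has either been shown to have $q=0$ or lies within distance $1$ of $X_0$, so (P1)--(P3) hold. The set $X_0$ is $p_0$-rare with $p_0=e^{-c\beta}$.

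{\it Collapsing the holes.} To pass from stage $k$ to stage $k+1$ we need test functions which are constant on every hole. For $i<k$, define a map $F_i$ of the continuous torus as follows. Around each level $i$ hole it sends the disc of radius $4\ell_i$ to the centre, and stretches the annulus between the radii $4\ell_i$ and $R_i=\ell_i\sqrt{M_i}$ linearly in the radius onto the disc of radius $R_i$. Elsewhere it is the identity. The discs of radius $R_i$ are disjoint. The map $F_i$ moves points by at most $4\ell_i$ and has Lipschitz constant $(1-4/\sqrt{M_i})^{-1}$.

The composition $F=F_{k-1}\circ\dots\circ F_0$ has three properties.
\begin{itemize}
\item It is $2$-Lipschitz and moves points by at most $\ell_k$.
\item It is constant on each hole. Indeed, the maps preceding $F_i$ carry a level $i$ hole into the concentric disc of radius $3\ell_i$.
\item It is the identity outside the union $U$ of the discs of radii $R_i$. In any square of side $\ell_k$, the fraction of plaquettes within distance $1$ of $U$ is at most $C\sum_{i<k}(R_i/\ell_{i+1})^2\le C/\beta$, by sparseness.
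\end{itemize}

{\it The tests.} Call $z\in X_k$ {\it isolated} if no other point of $X_k$ lies within distance $\ell_{k+1}/2$. Let $r$ be the distance to $z$, and put $\Lambda_k=\ln(M_k/18)$. Define $g_{z,k}$ to be $1$ for $r\le3\ell_k$, $0$ for $r\ge\ell_{k+1}/6$, and $\Lambda_k^{-1}\ln(\ell_{k+1}/6r)$ in between. For isolated $z$ set
\begin{equation}
g=g_{z,k}\circ F,\qquad a=\nabla^\perp g .
\end{equation}
Here $(\nabla^\perp g)_e$ is the value of $g$ on the plaquette to the left of $e$ minus its value on the right. Summation by parts gives $a\cdot j=2\pi\sum gq$.

The function $g$ is constant on each hole. It equals $1$ on the active disc at $z$, and it vanishes for $r\ge\ell_{k+1}/5$, hence on all other active discs. By (P2), $a$ is supported on unspent bonds. By (P3), $Q=a\cdot j/2\pi$ is the total charge of the remainder in the active disc at $z$, which is an integer. The supports belonging to different isolated points are disjoint.

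We have $|a_e|\le C/(\Lambda_kr)$, with $a_e=0$ for $r<\ell_k$, and $u_e\le4/\beta$ on the support. Therefore
\begin{equation}
\|a\|_u^2\le C/(\beta\Lambda_k).
\label{rough}
\end{equation}
We use this for $k<k_*$, where $k_*$ is the first level with $\ell_{k_*}\ge\ln L$. Note that $k_*\to\infty$ and $\ell_{k_*}=L^{o(1)}$.

For the higher levels we need the sharp constant. Consider the event that
\begin{equation}
\sum_e\tilde u_e\bar a_e^2\le\beta^{-1}(1+C/\beta)\|\bar a\|^2
\label{average}
\end{equation}
for all the fields $\bar a=\nabla^\perp g_{z,k}$, with $z$ any plaquette and $k_*\le k<K$, and also for the indicator of the horizontal bonds. Each of these fields has $\max_e\bar a_e^2\le C\|\bar a\|^2/\ln^2L$. By stochastic domination, Eq.~(\ref{omega}) and Hoeffding's inequality, the event fails with probability at most $(NK+1)\exp(-c\ln^2L/\beta^2)$, which is smaller than any power of $L$. The event depends only on $u$. When it fails we abandon the construction and take all $X_k$ empty.

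Comparison with the integral gives $\|\nabla^\perp g_{z,k}\|^2=(2\pi\Lambda_k+O(1))/\Lambda_k^2$. The field $a$ agrees with $\nabla^\perp g_{z,k}$ except on bonds adjacent to a plaquette in $U$. Tile the annulus by squares of side $\ell_k$ and use the bound $C/\beta$ on the fraction of such bonds in each square. Their contribution to $\|a\|_u^2$ is then at most $C/(\beta^2\Lambda_k)$. Since $\Lambda_{k_*}\to\infty$, we obtain for large $L$
\begin{equation}
\|a\|_u^2\le\frac{2\pi}{\beta\Lambda_k}\Bigl(1+\frac C\beta\Bigr),\qquad k\ge k_*.
\label{sharp}
\end{equation}
By Eqs.~(\ref{rough}) and (\ref{sharp}), Lemma 2 applies to all isolated points at once, with
\begin{equation}
\kappa_k=c\beta\Lambda_k\quad(k<k_*),\qquad \kappa_k=(\pi\beta-C)\Lambda_k\quad(k\ge k_*).
\label{kappa}
\end{equation}
Let $\epsilon_k$ be the corresponding value of $\epsilon$.

{\it The next stage.} The active disc of each silent isolated point becomes a hole. Isolation ensures that the holes remain sparse. All other points of $X_k$ {\it survive}. Let $X_{k+1}$ be a maximal set of survivors with mutual distances greater than $\ell_{k+1}$, chosen by a fixed rule. Each survivor is within $\ell_{k+1}$ of $X_{k+1}$. Its active disc, and the support of its test if it had one, are therefore covered by a new active disc. This restores (P1)--(P3).

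\subsubsection{Proof of the Proposition}

Suppose that $X_k$ is $p_k$-rare. Every point of $X_{k+1}$ either rang or has a partner in $X_k$ within distance $\ell_{k+1}/2$. There are at most $\ell_{k+1}^2$ positions for a partner. By the spacing of $X_{k+1}$, these points and their partners are all distinct. Lemma 2(ii) and a union bound show that $X_{k+1}$ is $p_{k+1}$-rare, where
\begin{equation}
p_{k+1}=p_k\,(2\epsilon_k+\ell_{k+1}^2p_k).
\label{recursion}
\end{equation}

We first check that $p_k\le\beta^{-5}\ell_{k+1}^{-4}$. This holds for $k=0$. If it holds for $k$, then $\ell_{k+1}^2p_k\le\beta^{-5}\ell_{k+1}^{-2}\le\frac12M_{k+1}^{-4}$. Also $2\epsilon_k\le6(M_k/18)^{-c\beta}\le\frac12M_{k+1}^{-4}$, so it holds for $k+1$.

It follows that $\ell_{k+1}^2p_k\le2^{-k^2}$, whereas $\epsilon_k\ge e^{-C_\beta(k+1)}$. For large $L$ and $k\ge k_*$, Eq.~(\ref{recursion}) thus gives $p_{k+1}\le3\epsilon_kp_k$. By Eq.~(\ref{kappa}),
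\begin{equation}
p_K\le C_\beta^K(\ell_K/\ell_{k_*})^{-\pi\beta+C}=L^{-\pi\beta+C+o(1)}.
\label{pK}
\end{equation}

The probability that $X_K$ has two or more points is at most $N^2p_K^2$. If it has exactly one, the remainder in its active disc is neutral, because the torus is. We then count this disc as a hole too. In either remaining case $q$ is a sum of neutral integer charges, one in each hole. Joining the charges by paths inside the holes, we get $q={\rm curl}\,m'$ with $m'$ an integer field supported on bonds covered by holes. The field $\eta=j-2\pi m'$ has zero curl and circulations in $2\pi\mathbb Z$.

A second sparse family is needed to cover the large bonds. Start from the plaquettes containing a large bond and repeat the geometric construction without tests, so that the disc of every isolated point is set aside at once. The same $p_k$ are upper bounds. Except with probability $N^2p_K^2$, at most one point remains at level $K$, and we add its disc to the family.

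On bonds covered by neither family, $\eta=j$ and $|j|<\pi/2$. Hence $W(\theta)$ exists. The changes allowed in the definition of regularity add to $\eta$ a field of zero curl bounded by $\pi/2$, so $\theta$ is regular. With Eq.~(\ref{pK}), this proves the first bound in Eq.~(\ref{prop}).

For the second bound we may suppose that $X_K$ is empty, since $Np_K\to0$. Lift the map $F$ of stage $K$ to the plane, and let $g$ be its vertical coordinate divided by $L_y$. Then $g-y/L_y$ is periodic, and $a=\nabla^\perp g$ is a field on the torus which vanishes on bonds covered by holes. Consequently
\[
a\cdot j=a\cdot\eta=L_y^{-1}\sum_{e\parallel x}\eta_e .
\]
Thus $Q=a\cdot j/2\pi$ is an integer on $\Gamma_K$, and it equals $W(\theta)$ whenever the second family exists. Equation~(\ref{average}) and the density bound for $U$ give $\|a\|_u^2\le(1+C/\beta)/(\beta\lambda)$. Lemma 2(i), with $\kappa=A(1-\zeta)$, completes the proof. $\square$

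\subsection{Metastability and the current plateau}

{\it Proof of Theorem 1(a).} By Lemma 1, $W$ can change only by way of a configuration without a winding number. In equilibrium, the configuration after each attempted update has law $\mu$. The number of attempts up to time $t$ is independent of these configurations and has mean $Nt$. The probability of meeting a configuration without a winding number is therefore at most $(1+Nt)L^{-2\pi\beta+C}$. Starting from $\mu_n$, Eq.~(\ref{density}) and the Cauchy--Schwarz inequality bound it by
\begin{equation}
e^{An^2}\bigl[(1+Nt)L^{-2\pi\beta+C}\bigr]^{1/2}.
\end{equation}
This proves the first assertion, with a larger $C$.

Let $\nu=\mu_nP_t$ with $t$ in this range. All errors below are uniform in $t$. By conservation of $W$ and regularity, $\nu(\Omega_w)=\mu(\Omega_{w-n})+o(1)$. Since $P_t$ is a contraction, $\mu[(\nu/\mu)^2]\le e^{2An^2}$. Hence $\nu(Y^2)\le C'$, and the relative entropy satisfies ${\rm Ent}(\nu|\mu)\le2An^2$.

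Fix integers $k\neq0$ and $R>0$, and let $E=\bigcup_{|w-n|\le R}\Omega_w$. By Eqs.~(\ref{density}) and (\ref{prop}),
\[
\mu\bigl(e^{2Ak(Y-w)}1_{\Omega_w}\bigr)\le e^{A(k^2-2kw)}\mu_k(\Omega_w)\le e^{A[\zeta(w-k)^2-w^2]}+o(1).
\]
We have $\zeta(w-k)^2\le2\zeta k^2+w^2/2$ and $A\ge2\pi^2$. Summing over $w$ shows that $G=2Ak(Y-W)1_E$ satisfies $\mu(e^G)\le Ce^{2A\zeta k^2}+o(1)$. The entropy inequality $\nu(G)\le{\rm Ent}(\nu|\mu)+\ln\mu(e^G)$, used with both signs of $k$, gives
\begin{equation}
\bigl|\nu[(Y-W)1_E]\bigr|\le\frac{n^2+C}{|k|}+\zeta|k|+o(1).
\end{equation}
For $|k|=\lceil|n|\sqrt\beta\rceil$ the right side is at most $C|n|\beta^{-1/2}+o(1)$. The symmetry $\theta\to-\theta$ of $\mu$ gives $\nu(W1_E)=n\nu(E)+o(1)$. Finally, $|\nu(Y1_{E^c})|\le C'\nu(E^c)^{1/2}$. By Eq.~(\ref{prop}), together with Lemma 2(i) summed over the tail of $Q$ in the last step of its proof, $\nu(E^c)\to0$ when $L\to\infty$ and then $R\to\infty$. This proves Eq.~(\ref{plateau}). $\square$

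{\it Proof of the Corollary.} The same tail bound gives $\mu(\Omega_0)\ge1/2$ and $\mu_1(\Omega_1)\ge1/2$ for large $L$. By Eq.~(\ref{density}), $\mu(\Omega_1)\ge e^{-2A}/4$. Thus $f=1_{\Omega_0}$ has variance bounded below, while Lemma 1 gives ${\cal E}(f)\le NL^{-2\pi\beta+C}$.

The Dirichlet form of Langevin dynamics is $\beta^{-1}\sum_i\mu[(\partial_if)^2]$. Convolve $1_{\Omega_0}$, in each angle, with a fixed smooth probability density supported in $[-\pi/16,\pi/16]$. The resulting function has $|\partial_if|\le C$ everywhere. Near a regular configuration $\theta$ it is constant and equal to $1_{\Omega_0}(\theta)$. Its variance is therefore bounded below, and its Dirichlet form is at most $CNL^{-2\pi\beta+C}$. In both cases the variational formula for the gap gives the result. $\square$

\subsection{Vortex motion and dissipation}

Now let $\beta>0$ be arbitrary. We show that in {\it every} configuration a vortex pair can be pulled apart at a controlled cost, provided its starting point is well chosen. The method of canonical paths~\cite{paths} turns this into a bound on the dynamics.

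Let $m^y$ be the indicator of $y$ consecutive horizontal bonds stacked in one column. We call it a cut, and use it in two settings.
\begin{itemize}
\item {\it Local:} $\ell$ is an integer with $20\le10\ell\le\min(L_x,L_y)$, $0\le y\le\ell$, and $\Delta$ is a square of side $5\ell$ centred on the cut $m^\ell$.
\item {\it Global:} $\ell=L_y$, $\Delta$ is the whole torus, and any $y\ge0$ is allowed, bonds being counted with multiplicity. Here constants may also depend on the range of $\lambda$.
\end{itemize}
Let $\psi^y$ minimize the norm of $a^y=2\pi m^y+\nabla\psi^y$ among real functions supported in $\Delta$, with zero mean in the global setting. The minimizer depends linearly on the cut. For $|y-y'|\le\ell$,
\begin{equation}
\tfrac12\|a^y-a^{y'}\|^2\le E_\ell:=2\pi\ln\ell+O(1).
\label{pair}
\end{equation}

To verify this, let $z_1,z_2$ be the ends of the cut between $y$ and $y'$, regarded as complex numbers. Use the trial function $\pm\arg[(z-z_1)/(z-z_2)]$, whose jump cancels the cut. Multiply it by a cutoff falling linearly from $1$ to $0$ between the distances $d$ and $2d$ from the cut, where $d=\min(\ell,L_x)/10$. The angle has gradient of modulus $|z_1-z_2|/(|z-z_1||z-z_2|)$. Each end therefore contributes at most $2\pi\ln\ell+O(1)$ to the squared norm, and the cutoff contributes $O(1)$. In the global setting this construction fits on the torus when $|y-y'|\le L_y/2$. A complete cut has minimizer $2\pi/L_x$ on all horizontal bonds. A longer partial cut is a complete cut minus a short one, and this adds at most $4\pi^2\lambda$ to the squared norm.

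Put $\Phi(y)=\sigma\cdot a^y$, a function of the configuration. By Eq.~(\ref{taylor}),
\begin{equation}
H(\theta+\psi^y-\psi^{y_0})\le H(\theta)+\Phi(y)-\Phi(y_0)+E_\ell .
\label{work}
\end{equation}

{\bf Lemma 3.} {\it Fix $y_0,y_1$ with $|y_1-y_0|\le\ell$. Let $\psi=\psi^{y_1}-\psi^{y_0}$, to which a constant may be added in the global setting. Let $\Phi^*$ be the maximum of $\Phi(y)-\Phi(y_0)$ for $y$ between $y_0$ and $y_1$ inclusive. Then
\begin{equation}
\int d\theta\,\mu(\theta)e^{-\beta\Phi^*}[f(\theta+\psi)-f(\theta)]^2\le C_\beta\,\ell^{2\pi\beta+8}\sum_{i\in\Delta}{\cal E}_i(f).
\label{transport}
\end{equation}}

{\it Proof.} The increment $\xi=\psi^{y+1}-\psi^y$ is the potential of a dipole on one bond $e$. Its maximum is nonnegative, its minimum is nonpositive, and both are attained at the ends of $e$. Since $\nabla\xi$ is an orthogonal projection of $-2\pi1_e$, we have $\|\nabla\xi\|\le2\pi$ and hence $|\xi|\le2\pi$.

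For $0\le s\le1$, the gradient of $\psi^y+s\xi$ is congruent to $(1-s)a^y+sa^{y+1}$ on every bond except $e$. By convexity of $\sigma\cdot a+\frac12\|a\|^2$, the energy along the interpolated path from $\theta$ to $\theta+\psi$ is at most $H(\theta)+\Phi^*+E_\ell+2$. An added constant, taken in $[0,2\pi)$, is treated as one more increment.

Divide each increment into $|\Delta|$ equal parts, and apply each part one site at a time. This raises the energy bound by at most $8\pi$. We obtain a fixed sequence of $O(\ell|\Delta|^2)$ single-site shifts, in which each site occurs $O(\ell|\Delta|)$ times. Every configuration $\theta'$ on the path satisfies $\mu(\theta)e^{-\beta\Phi^*}\le C_\beta\ell^{2\pi\beta}\mu(\theta')$.

For a fixed shift of spin $i$, the $\mu$-mean of the squared change of $f$ is at most $C_\beta{\cal E}_i(f)$. This follows by passing through a uniform intermediate angle, since changing one spin alters $\mu$ by a factor at most $e^{8\beta}$. Now apply the Cauchy--Schwarz inequality along the path and translate the integration variable in each term. The combinatorial factor is $O(\ell^2|\Delta|^3)=O(\ell^8)$. $\square$

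{\it Proof of Theorem 1(b).} Use the global setting with $y_1=y_0+L_y$, and choose the constant so that $\theta+\psi=S\theta$. We have $\Phi(y+L_y)=\Phi(y)+\Phi_0$, where
\[
\Phi_0=\frac{2\pi}{L_x}\sum_{e\parallel x}\sigma_e\le H(S\theta)-H(\theta)+2\pi^2\lambda .
\]
If $y_0$ maximizes the periodic function $\Phi(y)-y\Phi_0/L_y$, then $\Phi^*\le\max(0,\Phi_0)$. Every $\theta$ has such a $y_0$ in $\{0,\dots,L_y-1\}$. Summing Eq.~(\ref{transport}) over $y_0$ yields
\begin{equation}
\int d\theta\,\min\{\mu(\theta),\mu(S\theta)\}\,[f(S\theta)-f(\theta)]^2\le C'L^{2\pi\beta+9}{\cal E}(f).
\end{equation}
Also $\int d\theta\,\mu_k(\theta)^2/\min\{\mu(\theta),\mu(S\theta)\}\le\mu(h_k^2)+\mu(h_{k+1}^2)$. By the Cauchy--Schwarz inequality and Eq.~(\ref{density}),
\[
|\mu_{k+1}(f)-\mu_k(f)|^2\le C'L^{2\pi\beta+9}{\cal E}(f),\qquad |k|\le|n| .
\]
Take $f=P_tG$, for which the spectral theorem gives ${\cal E}(f)\le\mu(G^2)/t$. Adding the differences between $0$ and $n$, we find
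\begin{equation}
|\mu_n(P_tG)-\mu(G)|\le C'\bigl[L^{2\pi\beta+9}\mu(G^2)/t\bigr]^{1/2}.
\end{equation}
The two assertions follow by taking $G=Y$ and by taking $G$ to be an indicator. $\square$

{\it Proof of Theorem 2.} Since $|J|\le1$, we may suppose that the $\ell$ of Eq.~(\ref{decay}) is large. Replace it by $\lfloor\ell/10\rfloor$ and use the local setting.

Let $E_*=E_\ell+3\beta^{-1}\ln\ell$, and suppose that $|\Phi(\ell)|\ge E_*$. Choose $y_0$ where $\Phi$ is largest and $y_1$ where it is smallest. Then $\Phi^*=0$. As $\Phi(0)=0$, Eq.~(\ref{work}) gives $\mu(\theta)\le\ell^{-3}\mu(\theta+\psi)$.

Let $\nu=f^2\mu$ be any probability density. Use $f(\theta)^2\le2[f(\theta+\psi)-f(\theta)]^2+2f(\theta+\psi)^2$ and sum over the $(\ell+1)^2$ choices of $y_0,y_1$. Lemma 3 gives
\begin{equation}
\nu\bigl(|\Phi(\ell)|\ge E_*\bigr)\le C_\beta\,\ell^{2\pi\beta+10}\sum_{i\in\Delta}{\cal E}_i(f)+C/\ell .
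\end{equation}
By Eq.~(\ref{pair}), $|\Phi(\ell)|\le C\ell\sqrt{\ln\ell}$ in every configuration. The field $a^\ell$ sums to $2\pi\ell$ over horizontal bonds and to zero over vertical bonds. The average of $\Phi(\ell)$ over all translations of the construction is therefore exactly $2\pi\ell J$. Hence
\begin{equation}
\nu(|J|)\le C_\beta\ln\ell\,\Bigl[\frac1\ell+\ell^{2\pi\beta+12}\,\frac{{\cal E}(f)}N\Bigr].
\label{bloch}
\end{equation}
A state which dissipates little can thus carry only a small current. This is a non-equilibrium counterpart of Bloch's theorem~\cite{bohm}.

We finish with the entropy production method~\cite{gpv}. Perturb the initial angles by independent uniform variables in $[-\delta,\delta]$, with $\delta=t^{-4}$. The perturbed initial law has density at most $(\pi e^{4\beta}/\delta)^N$ relative to $\mu$. If $f_s^2\mu$ is its law at time $s$, the relative entropy decreases at a rate ${\cal E}(f_s^2,\ln f_s^2)\ge4{\cal E}(f_s)$. Consequently $\int_0^t{\cal E}(f_s)\,ds\le C_\beta N\ln t$. Averaging Eq.~(\ref{bloch}) over time, and using $\ell^{2\pi\beta+13}\ln t\le C_\beta t$, proves Eq.~(\ref{decay}) for the perturbed process.

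To remove the perturbation, run both processes with the same clocks, proposals and acceptance variables. A spin at time $s\le t$ depends only on the updates connected to it by a time-ordered chain of updates at equal or neighbouring sites. The expected number of chains of length $r$ is at most $(5t)^r/r!$. These updates therefore lie within distance $O(t)$, with exponential tails, and their expected number is $O(t^3)$. Until the first disagreement among their decisions, corresponding spins differ by at most $\delta$, so each decision disagrees with probability at most $C\beta\delta$. The mean change in each $\sigma_e$, and hence in $|J|$, is at most $C_\beta\delta t^3=C_\beta/t$. $\square$

\subsection{Comparison with simulations and experiments}

The curve $\bar v_s(t)\propto\Gamma(1+\alpha,\gamma t)$ of Ref.~\cite{batrouni} has its time scale fitted separately for each system. Equation~(\ref{main}) determines how the half-life grows with size at low temperature, with no assumption on the distribution of escape times. It does not determine the shape of the curve.

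Theorem 2 shows that in any sufficiently large system the time-averaged current is below $v$ after a time $C_\beta v^{-2\pi\beta-15}$. The bound has the algebraic form which Ekholm and Hallock~\cite{ekholm} used to fit fast decays in helium films.

Reference~\cite{batrouni} found lifetimes proportional to $e^{-2n}$ and $e^{-2.276n}$ at $T=0.25$. A power $n^{-2\pi\beta}$ has $-d\ln\tau/dn=2\pi\beta/n$, which is about $2.1$ at $n=12$ and this temperature. This is only a consistency check: those simulations lie outside the regime of Theorem 1, and our constants are too crude for numerical use at $L=128$.

\section{Conclusions}

We have proved that twisted states of the two-dimensional $XY$ model are metastable at fixed low temperature, and that their lifetime is $L^{2\pi\beta+O(1)}$. Thermal vortex pairs and spin waves together change the exponent of the bare vortex barrier by no more than a bounded amount. At any temperature, the current obeys an algebraic decay bound which is uniform in the initial state and in the size of the system.

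Several questions remain open. We have not identified the bounded correction, for which the phenomenological theory predicts the full exponent $2\pi\beta\rho_s-2$. Our lower bound does not reach temperatures near $T_{KT}$. It concerns thermal twisted states with fixed $n$ and bounded aspect ratio, so it gives neither a matching lower bound for $v_s\gg1/L$ nor the nearly inverse dependence on width observed in Ref.~\cite{batrouni}. Finally, Theorem 1(b) concerns twisted initial states and is not an upper bound on the inverse spectral gap.

\begin{thebibliography}{99}
\bibitem{langer} S. V. Iordanskii, Sov. Phys. JETP {\bf 21}, 467 (1965); J. S. Langer and M. E. Fisher, Phys. Rev. Lett. {\bf 19}, 560 (1967).
\bibitem{ahns} V. Ambegaokar, B. I. Halperin, D. R. Nelson and E. D. Siggia, Phys. Rev. Lett. {\bf 40}, 783 (1978); Phys. Rev. B {\bf 21}, 1806 (1980); B. A. Huberman, R. J. Myerson and S. Doniach, Phys. Rev. Lett. {\bf 40}, 780 (1978).
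\bibitem{batrouni} G. G. Batrouni, {\it Metastable states in the planar 2d XY model and dissipation in superfluid flow}, arXiv:cond-mat/0406274.
\bibitem{cosco} C. Cosco and A. Shapira, {\it Topologically induced metastability in periodic XY chain}, arXiv:2001.07950.
\bibitem{caputo} P. Caputo, S. Ott and A. Shapira, {\it Relaxation time and topology in 1D $O(N)$ models}, arXiv:2407.12610.
\bibitem{fs} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81}, 527 (1981).
\bibitem{gs} C. Garban and A. Sep\'ulveda, {\it Statistical reconstruction of the Gaussian free field and KT transition}, arXiv:2002.12284.
\bibitem{parkwu} J. Park and W. Wu, {\it Two dimensional Villain model in the BKT phase}, arXiv:2610.10083, and references therein.
\bibitem{sparse} P. G\'acs, J. Comput. Syst. Sci. {\bf 32}, 15 (1986); S. Bravyi and J. Haah, Phys. Rev. Lett. {\bf 111}, 200501 (2013).
\bibitem{balls} E. Sandier, J. Funct. Anal. {\bf 152}, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. {\bf 30}, 721 (1999).
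\bibitem{hw} P. Hartman and G. S. Watson, Ann. Probab. {\bf 2}, 593 (1974).
\bibitem{ahps} M. Aizenman, M. Harel, R. Peled and J. Shapiro, arXiv:2110.09498.
\bibitem{paths} P. Diaconis and D. Stroock, Ann. Appl. Probab. {\bf 1}, 36 (1991); A. Sinclair, Combin. Probab. Comput. {\bf 1}, 351 (1992).
\bibitem{bohm} D. Bohm, Phys. Rev. {\bf 75}, 502 (1949).
\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. {\bf 118}, 31 (1988).
\bibitem{ekholm} D. T. Ekholm and R. B. Hallock, Phys. Rev. B {\bf 21}, 3902 (1980).
\end{thebibliography}

\end{document}
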